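\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{fullpage}

\newcommand{\G}{\Gamma}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\Aut}{\operatorname{Aut}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Constant flows and Morse field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cohen and Norbury that the equivariant homology operations defined by gradient flows of graphs in a closed manifold $M$ satisfy invariance and gluing. We observe that the embedding used to define the virtual fundamental classes of the moduli space of graph flows has a homotopy section consisting of constant maps. As a result, the operation of a graph $\G$ has a closed formula, involving only diagonal maps and the equivariant Euler class of $H_1(\G;\br)\otimes TM$. Invariance then follows from the homotopy invariance of $H_1(\G;\br)$, and gluing from the Mayer--Vietoris sequence. No tubular neighborhood of the moduli space is needed.
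\end{abstract}

\tableofcontents

\section*{Introduction}

In this paper we compute the graph operations of Cohen and Norbury \cite{CN}, and use the answer to prove that they form a field theory. Let $M$ be a closed $n$-manifold, and let $\G$ be a connected graph with a set $P$ of incoming leaves and a set $Q$ of outgoing leaves. A graph flow is a map from a metric graph over $\G$ to $M$ that follows, on each edge, the gradient flow of a function attached to that edge. Given a group $G$ acting on $\G$, the moduli space of graph flows yields an operation in equivariant homology,
\[
q^G_\G : H^G_*(M^P)\longrightarrow H^G_{*+n\chi(\G)-n|P|}(M^Q).
\]
The main result of \cite{CN} is that these operations are unchanged when trees in $\G$ are collapsed (\emph{invariance}), and that joining the outgoing leaves of one graph to the incoming leaves of another composes the operations (\emph{gluing}).

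We deduce both properties from the formula
\begin{equation}\label{main}
q^G_\G(a)=\Delta^Q_*\Big(e\big(H_1(\G;\br)\otimes TM\big)\cap\Delta^P_!(a)\Big).
\end{equation}
Here $\Delta^P:M\to M^P$ and $\Delta^Q:M\to M^Q$ are the diagonals, $\Delta^P_!$ is the umkehr map, and $e$ is the $G$-equivariant Euler class.

The reason for this formula is simple. The operation is built from the umkehr map of the embedding $\rho$ that records the functions, the edge lengths, and the value $x\in M$ of the flow at a base vertex. Multiply all the functions by $|y-x|^4$, as a function of $y\in M$. Then the constant map to $x$ is a graph flow, and this gives a section of $\rho$ up to homotopy. Every homology class to which the umkehr map is applied therefore already comes from the moduli space, and on such classes an umkehr map is the cap product with an Euler class. One linearization at a constant flow identifies the bundle.

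The proof in \cite{CN} goes through a tubular neighborhood theorem for the infinite dimensional embedding $\rho$, and through the naturality of Pontrjagin--Thom collapse maps between the moduli spaces of different graphs. We use neither, and we never have to compare two moduli spaces. The tools are the Thom isomorphism and the dependence of solutions of ordinary differential equations on parameters. We obtain the theorem for all the graphs, groups and coefficients allowed in \cite{CN}, including the orientation twists needed when $n$ is odd. The transversality and compactness theorems in the second half of \cite{CN} are not needed for this, and we do not reprove them.

Operations defined by graph flows go back to Betz and Cohen \cite{BC} and to Fukaya \cite{Fu}, and the equivariant theory was announced in \cite{Co}. Fromm \cite{Fr} constructed a related field theory for ribbon graphs by counting flows. Bianchi \cite{Bi} has constructed a much more general graph field theory for Poincar\'e duality spaces by $\infty$-categorical methods; see also \cite{BZ}. The closest precedent for (\ref{main}) is in \cite[\S5.3]{CN}, where the operation of one graph with a single cycle is identified with an equivariant Euler class. The shape of the formula comes from Gromov--Witten theory. There the virtual class of the space of constant maps from curves $C$ to a variety $X$ is the Euler class of $H^1(C,\mathcal O_C)\otimes TX$ \cite{KM,Be}, and our gluing argument is the analogue of the usual one with the normalization sequence of a nodal curve. What we add is that for graphs the constant maps account for the whole virtual class.

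Section 1 recalls the moduli spaces. Section 2 computes their virtual fundamental classes, and section 3 derives (\ref{main}). Invariance and gluing are proved in section 4, and section 5 contains examples. An appendix constructs the Thom class of $\rho$ directly from the flow equations, so that no result of \cite{CN} is needed even to define the operations. References to \cite{CN} follow the arXiv version.

\section{Graphs, structures, and graph flows}

In this section we recall the definitions of \cite[\S\S1--2]{CN} and fix our conventions. Throughout, $M$ is a closed Riemannian manifold of dimension $n\geq1$. We fix a smooth embedding $M\subset\br^L$, which need not be isometric.

A \emph{graph} $\G$ is finite and connected, and has oriented edges and a base vertex $v$ that is not a leaf. We write $\cv$ and $\ce$ for its sets of vertices and edges, and $b$ for its first Betti number. The leaves are divided into incoming leaves $P$ and outgoing leaves $Q$ by the direction of the adjacent edge. A \emph{morphism} is a cellular map that preserves base vertices and edge orientations, and under which the preimage of a vertex is a tree and the preimage of an open edge is an open edge. In particular it is a homotopy equivalence. As in \cite{CN}, a morphism is understood to identify the incoming leaves of its source and target, and likewise the outgoing leaves.

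\begin{definition}
A \emph{structure} $\sigma$ on $\G$ consists of a chain of morphisms $\G_m\to\dots\to\G_0\to\G$, a point $(t_0,\dots,t_m)$ of the standard $m$-simplex, and a labeling of the edges $E$ of $\G_m$ by distinct functions $f_E\in C^\infty(M)$. The length of $E$ is the sum of the $t_i$ for which $E$ is not collapsed in $\G_i$. The space $\cs$ of structures is the homotopy colimit of the spaces of labelings over the category of graphs mapping to $\G$.
\end{definition}

Thus $\cs$ is glued from pieces of the form (simplex)$\,\times\,$(space of labelings), by the face and degeneracy identifications. These at most forget edges of length zero. Continuity of a map on the product of $\cs$ with a locally compact space can be checked on each piece. The indexing category has a terminal object, so $\cs$ is weakly equivalent to the space of labelings of $\G$ itself \cite{BK}. This is a configuration space in an infinite dimensional vector space, so $\cs$ is weakly contractible.

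We write $\phi_\sigma:\G_\sigma\to\G$ for the composite $\G_m\to\G$. The finite group $\Aut(\G)$ acts on $\cs$ by composition with $\phi_\sigma$. Over each edge of $\G$ lies one edge of $\G_\sigma$. We call it a \emph{surviving} edge and give it the same name. Surviving edges have length one.

\begin{definition}
A \emph{graph flow} is a pair $(\sigma,\gamma)$, where $\sigma\in\cs$ and $\gamma:\G_\sigma\to M$ is a continuous map satisfying $\dot\gamma=-\nabla f_E(\gamma)$ on each edge $E$. We write $Z$ for the set of graph flows, and set
\[
Y=\cs\times M,\qquad \rho:Z\to Y,\quad \rho(\sigma,\gamma)=(\sigma,\gamma(v)).
\]
\end{definition}

Solutions of ordinary differential equations are unique, so $\rho$ is injective, and we regard $Z$ as a subspace of $Y$. It is invariant under $\Aut(\G)$, which acts trivially on $M$. The moduli space of \cite{CN} is $\cm_\G(M)=Z/\Aut(\G)$.

Flowing along an edge path in $\G_\sigma$, backwards on edges traversed against their orientation, defines a diffeomorphism of $M$ isotopic to the identity. We call it the \emph{holonomy} of the path. Mark the base vertex, the leaves, and the ends of the surviving edges. We only use composites of the holonomies along surviving edges and along arcs joining two marked points of a tree $\phi_\sigma^{-1}(w)$, $w\in\cv$. These depend continuously on $\sigma$ in the $C^\infty$ topology. A map from a manifold to $\cs$ is called \emph{smooth} if they depend smoothly on the parameter.

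Choose a maximal tree $T\subset\G$, and let $E_1,\dots,E_b$ be the remaining edges. Given $(\sigma,x)\in Y$, transport $x$ from the base vertex through $\phi_\sigma^{-1}(T)$ to the source of $E_i$, obtaining a point $x_i$. Transport it also to the target of $E_i$ and then backwards along $E_i$, obtaining a point $y_i$. This defines a map
\[
p_T:Y\to(M\times M)^b,\qquad p_T(\sigma,x)=\big((x_1,y_1),\dots,(x_b,y_b)\big).
\]
The flow on the tree extends over $E_i$ exactly when $x_i=y_i$. Hence $Z$ is the closed set $p_T^{-1}(\Delta^b)$, where $\Delta\subset M\times M$ is the diagonal.

Let $H_\G=H_1(\G;\br)\subset\br^{\ce}$ be the space of cycles. It has a basis $z_1,\dots,z_b$, where $z_i$ traverses $E_i$ positively and otherwise lies in $T$. We orient $H_\G$ by this basis. Passing to the opposite orientation multiplies the Thom classes, Euler classes and operations below by $(-1)^n$.

\medskip
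\noindent\emph{Conventions.} Coefficients lie in a commutative ring $k$. We assume that $M$ is oriented, unless $2=0$ in $k$, in which case all orientations can be ignored. We fix a discrete group $G$ with a homomorphism $G\to\Aut(\G)$, and write $H^G_*(X)=H_*(EG\times_GX)$. Cap products satisfy $(u\cup u')\cap a=u\cap(u'\cap a)$.

Let $R$ be an oriented real representation of $G$ that factors through a finite group. An oriented basis of $R$ identifies $R\otimes TM$ with a sum of copies of $TM$, and so orients it. An element $g\in G$ multiplies this orientation by $o_R(g)=(\det g|_R)^n=\pm1$. The equivariant Thom class of $R\otimes TM$, and its Euler class
\[
e(R)\in H_G^{n\dim R}(M),
\]
have coefficients in $k$ twisted by $o_R$. They satisfy $e(R\oplus R')=e(R)\cup e(R')$ \cite{MS}. We allow homology to be twisted by any sign character of $G$, and omit the character from the notation. Capping with $e(R)$ multiplies it by $o_R$. If $n$ is even or $2=0$ in $k$, no twists or signs arise.

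\section{Constant flows and the virtual fundamental classes}

In this section we compute the umkehr map of $\rho$. We begin with the general form of such maps.

Let $B$ be a closed invariant subspace of a $G$-space $A$, and let $u\in H^d_G(A,A-B)$. For each invariant open neighborhood $U$ of $B$, excision gives a map
\[
u\cap_U(-):\ H^G_*(A)\to H^G_*(A,A-B)\cong H^G_*(U,U-B)\xrightarrow{\ u\cap\ }H^G_{*-d}(U).
\]
If $U$ is a tubular neighborhood and $u$ is its Thom class, then $H^G_*(U)=H^G_*(B)$, and this map is the Pontrjagin--Thom umkehr map. In general, for an equivariant map $f:K\to B$, naturality of the cap product gives
\begin{equation}\label{self}
u\cap_U f_*a=f_*(f^*u\cap a),\qquad a\in H^G_*(K),
\end{equation}
where $f^*u\in H^d_G(K)$.

We now specify the class $u$ for $Z\subset Y$. Coorient $\Delta\subset M\times M$ by the normal coordinate $(x,y)\mapsto\exp_x^{-1}(y)\in T_xM$.

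\begin{definition}
A \emph{normal disc} is a smooth map $d:D\to Y$, from an open disc about $0$ in $\br^{bn}$, such that $p_T\circ d$ meets $\Delta^b$ only at $0$, and does so transversally. We orient $D$ by the coorientation of $\Delta^b$. A \emph{Thom class of $\rho$} is a class $u\in H^{bn}_G(Y,Y-Z)$, twisted by $o_{H_\G}$, whose underlying nonequivariant class takes the value $1$ on every normal disc.
\end{definition}

The class used in \cite{CN} is the Thom class of a tubular neighborhood whose fiber coordinates are the vectors $\exp_{x_i}^{-1}(y_i)$, moved to the base vertex by parallel transport. It therefore takes the value $1$ on normal discs. The following proposition, proved in the appendix, makes such a neighborhood unnecessary.

\begin{proposition}\label{exists}
A Thom class of $\rho$ exists.
\end{proposition}

Our main observation is the next lemma. For $x\in M$ define $\kappa_x\in C^\infty(M)$ by $\kappa_x(y)=|y-x|^4$. Let $\kappa_x\sigma$ be the result of multiplying every label of $\sigma$ by $\kappa_x$.

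\begin{lemma}\label{section}
The formula $c(\sigma,x)=(\kappa_x\sigma,\ \text{the constant map to }x)$ defines an equivariant map $c:Y\to Z$, and $\rho\circ c$ is equivariantly homotopic to the identity.
\end{lemma}

\begin{proof}
For $t\in[0,1]$ the function $1-t+t\kappa_x$ is positive on the dense set $M-\{x\}$, so multiplication by it keeps distinct labels distinct. It also commutes with forgetting edges and with the action of $\Aut(\G)$. Thus
\[
(\sigma,x)\longmapsto\big((1-t+t\kappa_x)\sigma,\ x\big)
\]
is an equivariant homotopy of maps $Y\to Y$, starting at the identity. At $t=1$ every label has a critical point at $x$, so the constant map to $x$ is a graph flow.
\end{proof}

Write $e_\G$ for $e(H_\G)\in H^{bn}_G(M)$, and also for its pullback to $Y$.

\begin{lemma}\label{euler}
If $u$ is a Thom class of $\rho$, then $c^*u=e_\G$ in $H^{bn}_G(Y)$.
\end{lemma}

\begin{proof}
Let $\nu\to Y$ be the pullback of $H_\G\otimes TM$. We extend $\rho\circ c$ to a map on $\nu$ whose fibers give normal discs.

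For $w\in T_xM$, let $h_w\in C^\infty(M)$ be the function $h_w(y)=\langle w,\pi_x(y-x)\rangle$. Here $\pi_x:\br^L\to T_xM$ is the Euclidean projection and the inner product is the Riemannian one, so that $\nabla h_w(x)=w$. A point of $\nu$ over $(\sigma,x)$ is a cycle $\xi=(\xi_E)_{E\in\ce}$ with coefficients in $T_xM$. Put $\xi_E=0$ for the edges of $\G_\sigma$ that do not survive. Let $\sigma_\xi$ be obtained from $\sigma$ by replacing each label $f_E$ with
\[
\kappa_xf_E+h_{\xi_E}.
\]
These labels are distinct. Indeed, if those of $E$ and $E'$ agree, their gradients at $x$ give $\xi_E=\xi_{E'}$, and then $f_E=f_{E'}$. We obtain an equivariant map
\[
j:\nu\to Y,\qquad j(\sigma,x,\xi)=(\sigma_\xi,x),
\]
which equals $\rho\circ c$ on the zero section.

Write $p_T\circ j=((x_i,y_i))_i$, and set $\delta=(y_i-x_i)_i\in(\br^L)^b$. We differentiate $\delta$ in $\xi$ at $\xi=0$. The vector fields $\nabla(\kappa_xf_E)$ vanish at $x$ together with their first derivatives. The linearized flow equation on the edge $E$ is therefore $\dot s=-\xi_E$. Since surviving edges have length one, the first variation of the point obtained by transporting $x$ along a path is minus the signed sum of the $\xi_E$ along that path. The path defining $x_i$, followed by the reverse of the path defining $y_i$, is the cycle $z_i$. Writing $\xi=\sum_l z_l\otimes w_l$, we find that the first variation of $y_i-x_i$ is
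\begin{equation}\label{gram}
\sum_{E\in\ce}z_i(E)\,\xi_E=\sum_{l=1}^b\langle z_i,z_l\rangle\,w_l ,
\end{equation}
where $\langle\ ,\ \rangle$ now denotes the standard inner product on $\br^\ce$. The Gram matrix $\langle z_i,z_l\rangle$ is positive definite. Hence (\ref{gram}) is an orientation preserving isomorphism $H_\G\otimes T_xM\to(T_xM)^b$.

Since $\delta$ vanishes on the zero section,
\[
\delta(\sigma,x,\xi)=\Lambda(\sigma,x,\xi)\,\xi,\qquad\text{where}\quad
\Lambda(\sigma,x,\xi)=\int_0^1\partial_\xi\delta(\sigma,x,t\xi)\,dt .
\]
The linear map $\Lambda$ depends continuously on $(\sigma,x,\xi)$. The set where it is injective is open, and by (\ref{gram}) contains the zero section. Let $W$ be the intersection of the finitely many translates of this set under $\Aut(\G)$. Then $W\cap j^{-1}(Z)$ is exactly the zero section, so we have a class
\[
j^*u\in H^{bn}_G(W,W-0)\cong H^{bn}_G(\nu,\nu-0).
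\]
By (\ref{gram}), the restriction of $j$ to a small disc in any fiber of $\nu$ is a normal disc, with the orientation of the fiber. So $j^*u$ takes the value $1$ on every fiber, and this property characterizes the Thom class of $\nu$. Its restriction $c^*u$ to the zero section is therefore the Euler class.
\end{proof}

\begin{theorem}\label{virtual}
Let $u$ be any Thom class of $\rho$, let $U$ be any invariant open neighborhood of $Z$ in $Y$, and let $a\in H^G_*(Y)$. Then $u\cap_Ua$ is the image in $H^G_{*-bn}(U)$ of the class
\begin{equation}\label{shriek}
\rho_!(a):=c_*(e_\G\cap a)\in H^G_{*-bn}(Z).
\end{equation}
In particular, if $u$ is the Thom class of a tubular neighborhood, then (\ref{shriek}) is the Pontrjagin--Thom umkehr map of $\rho$.
\end{theorem}

\begin{proof}
By Lemma \ref{section}, $a=\rho_*c_*a$. By (\ref{self}) and Lemma \ref{euler},
\[
u\cap_Ua=c_*(c^*u\cap a)=c_*(e_\G\cap a).\qedhere
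\]
\end{proof}

Since $\cs$ is weakly contractible, the projection $Y\to M$ identifies $H^G_*(Y)$ with $H^G_*(M)=H_*(BG\times M)$. The \emph{virtual fundamental class} associated to $\alpha\in H_*(BG)$ is $\rho_!(\alpha\times[M])$. When $G=\Aut(\G)$, which acts freely on $Z$, it lies in $H_*(\cm_\G(M))$.

\medskip
\noindent\emph{Remark.} In \cite[\S2]{CN} the normal bundle of $\rho$ is written as a sum of $b$ copies of $TM$. Lemma \ref{euler} shows that the group cannot in general be taken to act trivially on this sum: along constant flows the Euler class is that of $H_\G\otimes TM$. This agrees with the action used in the example of \cite[\S5.3]{CN}.

\section{A formula for the graph operations}

In this section we recall the definition of the operations from \cite[\S3]{CN} and prove (\ref{main}).

Order the set $P$. If $P\neq\emptyset$, the diagonal $\Delta^P:M\to M^P$ is an equivariant embedding of closed manifolds with normal bundle $R_P\otimes TM$, where $R_P=\tilde H_0(P;\br)$. We orient $R_P$ by the differences between the later elements of $P$ and the first. This gives the umkehr map
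\[
\Delta^P_!:H^G_*(M^P)\to H^G_{*+n-n|P|}(M).
\]
If $P=\emptyset$, then $\Delta^P_!$ is the cross product with $[M]$. Let $ev_{in}:Z\to M^P$ and $ev_{out}:Z\to M^Q$ evaluate a flow at the leaves.

\begin{definition}
The \emph{graph operation} $q^G_\G$ is the composite
\[
H^G_*(M^P)\xrightarrow{\ \Delta^P_!\ }H^G_{*+n-n|P|}(M)\cong H^G_{*+n-n|P|}(Y)
\xrightarrow{\ \rho_!\ }H^G_{*+n\chi(\G)-n|P|}(Z)
\xrightarrow{\ ev_{out}\ }H^G_{*+n\chi(\G)-n|P|}(M^Q).
\]
It twists the coefficients by the character $o_{H_\G\oplus\br^P}$.
\end{definition}

By Theorem \ref{virtual}, this is the operation defined in \cite{CN}.

\begin{theorem}\label{formula}
For all $a\in H^G_*(M^P)$,
\[
q^G_\G(a)=\Delta^Q_*\big(e_\G\cap\Delta^P_!a\big).
\]
\end{theorem}

\begin{proof}
A constant flow has the same value at every leaf, so $ev_{out}\circ c$ is the projection $Y\to M$ followed by $\Delta^Q$. Now apply (\ref{shriek}).
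\end{proof}

In the same way, the full evaluation map $ev=(ev_{in},ev_{out})$ satisfies
\begin{equation}\label{gw}
ev_*\rho_!(\alpha\times[M])=\Delta^{P\sqcup Q}_*\big(e_\G\cap(\alpha\times[M])\big).
\end{equation}
When $G$ fixes the leaves, \cite{CN} defines operations $H_*(BG)\otimes H_*(M^P)\to H_*(M^Q)$ by applying Poincar\'e duality to the incoming factors of this class. The map $\Delta^P_!$ is Poincar\'e dual to restriction to the diagonal. So by (\ref{gw}) these operations agree, up to the usual signs depending on degrees, with $q^G_\G$ followed by the projection $H_*(BG\times M^Q)\to H_*(M^Q)$.

The next corollary is not used later. It shows that (\ref{gw}) also computes the geometric count of graph flows.

\begin{corollary}
Let $\tilde N\to N$ be a principal $G$-bundle over a closed oriented manifold, representing $\alpha\in H_*(BG)$. Let $\tilde N\to\cs$ be a smooth equivariant map such that the induced map $p_T:\tilde N\times M\to(M\times M)^b$ is transverse to $\Delta^b$. Let $\cm^N\subset N\times M$ be the resulting closed manifold of graph flows. Then $ev_*[\cm^N]$ is the class (\ref{gw}).
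\end{corollary}

\begin{proof}
A Thom class $u$ of $\rho$ pulls back to the Thom class of $\cm^N$ in $N\times M$, since it takes the value $1$ on normal discs. Hence $[\cm^N]$ maps to $u\cap_U(\alpha\times[M])$ for every $U$. By Theorem \ref{virtual} it remains to extend $ev$ equivariantly over some $U$. Each maximal tree of $\G$ extends $ev$ to a map $Y\to M^{P\sqcup Q}$, by holonomy. The average of these maps in $(\br^L)^{P\sqcup Q}$ is equivariant, and equals $ev$ on $Z$. Near $Z$ we may compose it with the nearest point projection to $M^{P\sqcup Q}$.
\end{proof}

\section{The field theory properties}

In this section we prove the two theorems of \cite[\S4]{CN}.

\begin{theorem}[Invariance]\label{invariance}
Let $\phi:\G_1\to\G_2$ be a morphism, and let $G_i\to\Aut(\G_i)$ be homomorphisms. Suppose that $\lambda:G_1\to G_2$ is a homomorphism with $\phi\circ g=\lambda(g)\circ\phi$ for all $g\in G_1$. Use $\phi$ to identify the leaves of the two graphs and the orientations of $H_{\G_1}$ and $H_{\G_2}$. Then the following diagram commutes:
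\[
\begin{CD}
H^{G_1}_*(M^P) @>{q^{G_1}_{\G_1}}>> H^{G_1}_*(M^Q)\\
@V{\lambda_*}VV @VV{\lambda_*}V\\
H^{G_2}_*(M^P) @>>{q^{G_2}_{\G_2}}> H^{G_2}_*(M^Q).
\end{CD}
\]
\end{theorem}

\begin{proof}
Since $\phi$ is a homotopy equivalence, it induces an isomorphism of $G_1$-representations $H_{\G_1}\cong\lambda^*H_{\G_2}$. Hence $e_{\G_1}=\lambda^*e_{\G_2}$, and so
\[
\lambda_*(e_{\G_1}\cap a)=e_{\G_2}\cap\lambda_*a .
\]
The other two maps in Theorem \ref{formula}, namely $\Delta^P_!$ and $\Delta^Q_*$, depend only on the actions on the leaves, and are natural in the group.
\end{proof}

Now let $\G_1$ have incoming leaves $P$ and outgoing leaves $Q\neq\emptyset$, and let $\G_2$ have incoming leaves $Q$ and outgoing leaves $S$. Let $\G_1\#\G_2$ be their union along $Q$, based at the base vertex of $\G_1$. Suppose that $G$ acts on both graphs, and that the two actions agree on $Q$. This includes the fiber products $G_1\times_{\Sigma_Q}G_2$ considered in \cite{CN}.

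Both graphs are connected, so the Mayer--Vietoris sequence is a short exact sequence of representations
\[
0\to H_{\G_1}\oplus H_{\G_2}\to H_{\G_1\#\G_2}\to R_Q\to0 .
\]
The action factors through a finite group, so the sequence splits:
\begin{equation}\label{mv}
H_{\G_1\#\G_2}\cong H_{\G_2}\oplus R_Q\oplus H_{\G_1}.
\end{equation}
We give the left side the orientation of the right side.

\begin{theorem}[Gluing]\label{gluing}
In this situation,
\[
q^G_{\G_1\#\G_2}=q^G_{\G_2}\circ q^G_{\G_1}:\ H^G_*(M^P)\longrightarrow H^G_*(M^S).
\]
\end{theorem}

\begin{proof}
The diagonal $M\subset M^Q$ has normal bundle $R_Q\otimes TM$. Applying (\ref{self}) to it gives $\Delta^Q_!\Delta^Q_*=e(R_Q)\cap(-)$. By (\ref{mv}), $e_{\G_1\#\G_2}=e_{\G_2}\cup e(R_Q)\cup e_{\G_1}$. Theorem \ref{formula} now gives
\begin{align*}
q^G_{\G_2}q^G_{\G_1}(a)
&=\Delta^S_*\Big(e_{\G_2}\cap\Delta^Q_!\Delta^Q_*\big(e_{\G_1}\cap\Delta^P_!a\big)\Big)\\
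&=\Delta^S_*\Big(\big(e_{\G_2}\cup e(R_Q)\cup e_{\G_1}\big)\cap\Delta^P_!a\Big)
=q^G_{\G_1\#\G_2}(a).\qedhere
\end{align*}
\end{proof}

\section{Examples}

In this section we read off some operations from Theorem \ref{formula}. The first two were computed in \cite[\S5]{CN}. For these we take $G=\bz/2$ and $k=\bz/2$, and write $t$ for the generator of $H^1(BG)$.

\subsection{Trees and the Steenrod squares}

If $\G$ is a tree then $e_\G=1$. If it also has a single incoming leaf, then $q^G_\G$ is the equivariant diagonal $\Delta^Q_*$. Suppose that $Q$ consists of two leaves exchanged by $G$. For $\beta\in H^d(M)$, the dual operation sends the equivariant class $\beta\otimes\beta$ to
\[
\sum_{i=0}^d t^{d-i}\otimes Sq^i\beta ,
\]
by Steenrod's definition of the squares \cite{SE}.

\subsection{A cycle and the Stiefel--Whitney classes}

Let $\G$ consist of an incoming leaf edge followed by two parallel edges, and let $G$ exchange the parallel edges. Then $H_\G$ is the sign representation. So $H_\G\otimes TM$ gives the tensor product of $TM$ with the canonical line bundle over $BG$, and
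\[
e_\G=\sum_{i=0}^n t^i\otimes w_{n-i}(M).
\]
The operation $H_n(BG\times M)\to H_0(BG)=\bz/2$ is evaluation of this class.

\subsection{A vanishing result}

For any $G$ and $k$, the operation $q^G_\G$ is zero whenever the quotient graph $\G/G$ has first Betti number at least two. Indeed, the invariant subspace of $H_\G$ is isomorphic to $H_1(\G/G;\br)$, so $H_\G$ has a trivial summand of dimension two. Thus $e_\G$ is a multiple of $e(TM)^2\in H^{2n}(M)=0$. Compare Tamanoi's vanishing theorem for string topology operations \cite{Ta}.

\section{Appendix: Proof of Proposition \ref{exists}}

The map $p_T$ is not equivariant, since it depends on $T$. We therefore impose the equations on all the edges at once, and integrate out the extra variables.

Let $X$ be the set of pairs $(\sigma,\gamma)$ in which $\gamma$ solves the flow equation on the forest $\phi_\sigma^{-1}(\cv)$. For each vertex $w\neq v$ choose an end of an edge at $w$. Evaluation at these points and at the base vertex identifies $X$ with $Y\times F$, where $F=M^{\cv-\{v\}}$. Different choices differ by holonomies, which depend continuously on $\sigma$ and preserve orientation. Hence the projection $\pi:X\to Y$ is an equivariant bundle with closed fiber $F$, and $G$ acts on the orientation of the fibers by $o_{\br^\cv}$.

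For $E\in\ce$, let $x_E$ be the value of $\gamma$ at the source of $E$. Let $y_E$ be its value at the target, transported backwards along $E$. These define an equivariant map
\[
p=\big((x_E,y_E)\big)_{E\in\ce}:X\to(M\times M)^{\ce},
\]
and $\pi$ maps $p^{-1}(\Delta^\ce)$ bijectively onto $Z$. The equivariant Thom class of $\Delta^\ce$ therefore pulls back to a class
\[
\omega\in H_G^{n|\ce|}\big(X,\pi^{-1}(Y-Z)\big),
\]
twisted by $o_{\br^\ce}$.

Let $u$ be the integral of $\omega$ along the fibers of $\pi$. Recall that this is defined by the edge homomorphism of the Serre spectral sequence, followed by evaluation on $[F]$, and that it commutes with pullback of bundles. The exact sequence
\[
0\to H_\G\to\br^\ce\to\br^\cv\to\br\to0
\]
shows that $u\in H^*_G(Y,Y-Z)$ has degree $n(|\ce|-|\cv|+1)=bn$ and is twisted by $o_{H_\G}$.

Let $d:D\to Y$ be a normal disc, and pull $X$ back to $D\times F$. Up to a sign depending only on dimensions, the value of $u$ on $d$ is the intersection number of $p:D\times F\to(M\times M)^\ce$ with $\Delta^\ce$. There is exactly one intersection point, and it lies over $0$. List the edges of $T$ in order of their distance from $v$. The equation $x_E=y_E$ for such an edge determines the coordinate at its farther vertex from the coordinate at its nearer vertex, by a holonomy. So the derivative of these equations along $F$ is block triangular and invertible. As holonomies preserve orientation, the sign of its determinant does not depend on $d$. On the solution set of these equations, the remaining components of $p$ are exactly $p_T\circ d$, which meets $\Delta^b$ transversally and positively.

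Thus the intersection number is $\pm1$, with the same sign for every normal disc. One of $u$ and $-u$ is a Thom class of $\rho$. \qed

\end{document}
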